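\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\gb}[1]{\boldsymbol{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hpi}{\hat{\pi}}
\newcommand{\hx}{\hat{x}}
\newcommand{\hm}{\hat{m}}
\newcommand{\rv}{\mathrm{v}}
\newcommand{\rc}{\mathrm{c}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Exact solution of the relay array with optimal LDPC decoding at the relays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The LDPC-coded relay array is solved for the decode-and-forward strategy, in which each relay forwards its bitwise optimal estimate of the codeword, whether or not that estimate is correct. The earlier solution of this model covers only relays that ignore the code. We prove that, away from first-order transitions, the optimal decoder of a random regular LDPC code is asymptotically a local function of the codeword and the noise. The entropy at the final receiver then follows from the difference of two replica symmetric expressions, for any number of relays and in the presence of common noise. For a large array with independent noises, the thermodynamical transition is obtained in closed form and lies strictly above that of demodulate-and-forward. The proofs use neither replicas nor convexity assumptions on the interactions.
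\end{abstract}

\maketitle

\section{Introduction}

Decoding a sparse-graph code amounts to computing the magnetisations of a dilute spin system~\cite{Sourlas}, and the replica method has given detailed predictions for the thresholds of low-density parity-check (LDPC) codes~\cite{KS}. Some of them are now theorems. Interpolation yields one-sided bounds~\cite{Montanari05}. The replica symmetric (RS) formula has been proved for regular codes with large degrees and even check degree~\cite{GMU}, and for planted factor graphs that satisfy a convexity-type condition~\cite{CKPZ,CHLMPP}. In all these models the noise acts independently on different nodes of the graph.

Independence is lost in networks whose intermediate users decode, the simplest example being the relay channel~\cite{CEG}. A relay that fails to decode forwards errors which are correlated with one another and with the parity-check matrix. The final receiver must average over these errors, and therefore over the outcome of another decoding problem.

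Alamino and Saad~\cite{AS} introduced the relay array and solved it by the replica method for \emph{demodulate-and-forward}, where each relay sends the sign of the symbol it has received. They also formulated \emph{decode-and-forward} (D\&F), where it sends the sign of its posterior magnetisation, and left this case open. The closest later work that we know of is by Bennatan, Shamai and Calderbank~\cite{BSC}. They bound the error probability on erasure relay channels when the relay and the receiver both run belief propagation (BP).

Here we solve the D\&F array on Gaussian channels, with optimal decoding at every node. Theorem~\ref{thm:local} shows that the optimal decoder is asymptotically local. Theorem~\ref{thm:main} gives the entropy at the final receiver for any number of relays. Theorem~\ref{thm:large} gives the threshold of a large array and shows that decoding at the relays strictly improves it.

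Optimal marginals are known to agree with BP in special regimes of correlation decay~\cite{KM} and where the cavity equations have a unique non-trivial solution~\cite{YP}. In general they cannot be computed locally from the observations alone~\cite{HLM}. Our local rule also reads the transmitted codeword. It is a tool of analysis rather than an algorithm, and it remains exact where ordinary BP fails.

Several of our tools are borrowed. The upper bound uses the Aizenman--Sims--Starr scheme~\cite{ASS}, with pinning~\cite{Montanari08,CKPZ} and with cavities in regular graphs~\cite{CP}. The lower bound uses the counting argument behind entropy inequalities for local processes~\cite{BS,Rahman} and the notion of endogeny~\cite{AB}. It also uses the monotonicity of the RS functional along density evolution, which is known for symmetric binary channels~\cite{KYMP}.

Section~\ref{sec:model} describes the code and the array. Section~\ref{sec:decoding} recasts locally correlated noise as a spin system on the edges of the graph. Section~\ref{sec:RS} solves that system and applies the solution to the relays, and Section~\ref{sec:conclusions} discusses what remains open.

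\section{The Model}
\label{sec:model}

\subsection{LDPC Codes}

Fix $2\le C<K$ and let $M$ be a multiple of $K$. The Tanner graph $G$ has $M$ variable nodes with $C$ ports each and $MC/K$ check nodes with $K$ ports each. The two sets of ports are joined by a uniformly random matching. A codeword is a vector $\mb t\in\{\pm1\}^M$ whose product over the ports of every check is $1$, and the sender chooses one uniformly.

We shall use the standard fact that $G$ is locally a tree. In particular, the empirical average of a bounded function of neighbourhoods of fixed radius, marked with independent random variables, converges in probability to its mean on the infinite $(C,K)$-regular tree.

\subsection{The Relay Array}

As in~\cite{AS}, the final receiver and the $L$ relays observe
\begin{equation}
\mb r=a\mb t+\sum_{i=1}^L b_i\mb t_i+\gb\nu+\gb\nu_0,
\qquad
\mb r_i=c_i\mb t+\gb\nu_i+\gb\nu_0 .
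\label{eq:channel}
\end{equation}
The noises are independent, white and Gaussian, with variances $\sigma^2>0$, $\sigma_0^2$ and $\sigma_i^2$. The signal-to-noise ratio of relay $i$ is $\gamma_i=c_i^2/(\sigma_i^2+\sigma_0^2)$, which we assume positive and finite. In the D\&F strategy this relay processes its whole block and sends
\begin{equation}
t_i^\mu=\sgn\langle\tau^\mu\rangle_i,
\label{eq:DF}
\end{equation}
where $\langle\cdot\rangle_i$ is the average over the posterior of the codeword given $\mb r_i$ and $G$.

\section{Statistical Physics of Decoding}
\label{sec:decoding}

At Nishimori's temperature the Gibbs measure of the final receiver is its posterior. The entropy per bit, in nats, is
\begin{equation}
s=\lim_{M\to\infty}\frac1M H(\mb t\,|\,\mb r,G).
\end{equation}
The ferromagnetic phase is the region $s=0$, and its boundary is the thermodynamical transition. We write $s_0(\gamma)$ for the same limit on a single Gaussian channel with signal-to-noise ratio $\gamma$. The existence of both limits is part of what we prove.

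It is convenient to draw $\mb t$ uniformly from $\{\pm1\}^M$ and to give all receivers the parities of the checks. Multiplying all signals and noises by a fixed vector with these parities restores the linear code, because the noises are symmetric and rule~\eqref{eq:DF} commutes with this gauge transformation. Entropies and overlaps are thus unchanged.

We also need the I-MMSE identity~\cite{GSV}. If $\mb n$ is standard Gaussian noise independent of $\mb t$ and of any other data $X$, then
\begin{equation}
\frac{d}{d\lambda}H(\mb t\,|\,X,\sqrt\lambda\,\mb t+\mb n)
=-\frac12\sum_\mu\E\big(t^\mu-\E[t^\mu|X,\sqrt\lambda\,\mb t+\mb n]\big)^2 .
\label{eq:IMMSE}
\end{equation}
The error on the right decreases with $\lambda$, so the entropy is convex in $\lambda$.

The likelihood of $\mb r$ does not factorise over the bits, since~\eqref{eq:DF} depends on the whole graph. We shall approximate it by systems of the following kind, which we call \emph{protocols}. Every node holds an independent random seed. In each of $R$ rounds it sends through each port a symbol from a finite alphabet, determined by its seed and by the symbols received in earlier rounds. At the end, node $\alpha$ emits an observation $y_\alpha$ in a standard Borel space, determined by its seed and by everything it has received. The rules depend only on the type of the node and are symmetric in law under permutations of its ports.

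The \emph{spin} $\omega_e$ of an edge is the record of all symbols exchanged on it, and $\omega_\alpha$ is the tuple of spins at the ports of $\alpha$. On the infinite tree, let $p$ be the law of $\omega_e$, let $\Omega$ be its finite support, and let $P_\alpha$ be the law of $(\omega_\alpha,y_\alpha)$. Then, on every graph,
\begin{equation}
P(\omega,dy\,|\,G)=\frac{\prod_\alpha P_\alpha(\omega_\alpha,dy_\alpha)}{\prod_e p(\omega_e)} .
\label{eq:product}
\end{equation}
To see this, let $w_\alpha(\omega_\alpha,dy)$ be the probability that $\alpha$, when fed the incoming symbols listed in $\omega_\alpha$, answers with the outgoing ones and emits $y$. By induction on the rounds, the joint law is $\prod_\alpha w_\alpha$. On the tree, $p(\omega_e)$ is the product of the probabilities that the two half-trees meeting at $e$ answer as $\omega_e$ prescribes. Likewise, $P_\alpha$ is $w_\alpha$ times one such probability for each port. This gives~\eqref{eq:product}. Lifting a configuration to the covering tree shows that only spins in $\Omega$ occur.

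To \emph{cut} an edge means to feed each of its ends from an independent, unobserved copy of the missing half-tree, which we count as part of that node's seed. The two ends then carry separate spins, and the factor $1/p$ of that edge disappears from~\eqref{eq:product}.

\begin{lemma}
\label{lem:lip}
Consider a fixed graph, possibly with cut edges and with some spins added to the observations. A modification at a bounded number of nodes changes $H(\omega|y)$ by $O(1)$. Moreover, $F=-\ln P(\omega|y)$ has variance $O(M)$.
\end{lemma}

\begin{proof}
Let $B$ be a bounded set of nodes and $B'$ its complement. Given $\omega_B$, the observations $y_B$ are independent of everything else, so
\[
\frac{P(\omega|y)}{P(\omega_{B'}|y_{B'})}
=\frac{P(\omega_B|y)\,P(\omega_B|\omega_{B'},y_{B'})}{P(\omega_B|y_{B'})} .
\]
Each factor on the right is a conditional probability of a variable with boundedly many values, and its logarithm therefore has a bounded second moment. If $B$ contains all nodes within distance $R$ of a modification, then $(\omega_{B'},y_{B'})$ is unaffected by that modification. This proves the first claim. Taking the modification to be a change of one seed, the Efron--Stein inequality gives the second.
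\end{proof}

\section{Replica Symmetric Analysis}
\label{sec:RS}

A \emph{cavity law} is the law of the posterior of a spin $\omega\sim p$ given some observation. Equivalently, it is a law on probability vectors $m$ over $\Omega$ with mean $p$. The order parameter is a pair of cavity laws, $\pi$ for variable-to-check messages and $\hpi$ for check-to-variable messages.

Let $\psi_\alpha=P_\alpha(\cdot\,|y_\alpha)$, and use the subscripts $\rv,\rc,\re$ for a variable node, a check node and an edge. Draw $\psi_\rv$, $\psi_\rc$, $m_l\sim\pi$ and $\hm_l\sim\hpi$ independently from their marginal laws, and put
\begin{equation}
Z_\rv=\sum_{\omega}\psi_\rv(\omega)\prod_{l=1}^C\frac{\hm_l(\omega_l)}{p(\omega_l)},\quad
Z_\rc=\sum_{\omega}\psi_\rc(\omega)\prod_{l=1}^K\frac{m_l(\omega_l)}{p(\omega_l)},\quad
Z_\re=\sum_{\omega}\frac{m_1(\omega)\hm_1(\omega)}{p(\omega)} .
\end{equation}
Let $T_\rv\hpi$ be the law of the posterior of the first spin of a variable node, given $y_\rv$ and conditionally independent observations with law $\hpi$ at the other ports. Explicitly,
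\begin{equation}
\int\varphi\,d(T_\rv\hpi)=\E[Z'\varphi(m)],\qquad
m(\omega_1)=\frac1{Z'}\sum_{\omega_2,\dots,\omega_C}\psi_\rv(\omega)\prod_{l=2}^C\frac{\hm_l(\omega_l)}{p(\omega_l)},
\label{eq:T}
\end{equation}
where $Z'$ normalises $m$. Define $T_\rc\pi$ in the same way. The saddle point equations are
\begin{equation}
\pi=T_\rv\hpi,\qquad \hpi=T_\rc\pi ,
\label{eq:saddle}
\end{equation}
and the RS entropy is
\begin{align}
\Phi(\pi,\hpi)&=H(\omega_\rv|y_\rv,\hm_1,\dots,\hm_C)+\frac CK H(\omega_\rc|y_\rc,m_1,\dots,m_K)-C\,H(\omega_\re|m,\hm)
\label{eq:Phi1}\\
&=H(\omega_\rv|y_\rv)+\frac CKH(\omega_\rc|y_\rc)-C\,H(\omega_\re)
+\E\Big[Z_\rv\ln Z_\rv+\frac CKZ_\rc\ln Z_\rc-CZ_\re\ln Z_\re\Big].
\label{eq:Phi2}
\end{align}
In~\eqref{eq:Phi1} the messages are conditionally independent observations of the corresponding spins, and~\eqref{eq:Phi2} follows by Bayes' rule. Formulas~\eqref{eq:T} and~\eqref{eq:Phi2} are weakly continuous in $\pi$, $\hpi$ and the laws of $\psi_\rv,\psi_\rc$. In particular, $\Phi$ has a maximum $\Phi^*$ on the compact set of solutions of~\eqref{eq:saddle}. This set is non-empty by Lemma~\ref{lem:mono} below, applied to the uninformative laws.

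\begin{proposition}
\label{prop:RS}
For every protocol, $H(\omega|y,G)/M\to\Phi^*$.
\end{proposition}

The next three subsections prove this statement, and the last three apply it to the relays.

\subsection{Stability of the Solutions}

Write $\pi\preceq\pi'$ if an observation with law $\pi$ can be simulated from one with law $\pi'$. By Blackwell's theorem~\cite{Blackwell} this is the convex order. It is therefore preserved by weak limits, and monotone sequences converge. The maps $T_\rv$ and $T_\rc$ are monotone.

\begin{lemma}
\label{lem:mono}
If $\pi\preceq T_\rv\hpi$ and $\hpi\preceq T_\rc\pi$, then iteration of~\eqref{eq:saddle} converges to the least solution above $(\pi,\hpi)$. If both relations are reversed, it converges to the greatest solution below. In either case the limit has RS entropy at least $\Phi(\pi,\hpi)$.
\end{lemma}

\begin{proof}
Convergence and extremality follow from monotonicity and continuity. For the last claim, update the two laws alternately. Let $\hpi\preceq\hpi'$, with $\hm$ simulated from $\hm'$. For a further conditionally independent observation $\zeta$ of the same spin, put
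\[
D(\zeta)=I(\omega;\hm'|\hm,\zeta)=I(\omega;\hm'|\hm)-I(\zeta;\hm'|\hm).
\]
By data processing, $D$ decreases when $\zeta$ becomes more informative. Replacing $\hm$ by $\hm'$ in~\eqref{eq:Phi1}, one port at a time, gives
\[
\Phi(\pi,\hpi')-\Phi(\pi,\hpi)=\sum_{l=1}^C\,[D(m)-D(\zeta_l)].
\]
Here $\zeta_l$ consists of $y_\rv$ and the current observations at the other ports, so its law lies between $T_\rv\hpi$ and $T_\rv\hpi'$. The sum is non-negative if $\pi\preceq T_\rv\hpi$ and non-positive if $\pi\succeq T_\rv\hpi'$. Thus the update does not decrease $\Phi$ along either kind of trajectory. The update of $\pi$ is treated identically.
\end{proof}

Now perturb the protocol. Each node additionally reveals the spin at each port with probability $\eps$, and emits an independent uniform random number $U$ for each port. Call the enlarged observations $y^\eps$. This changes $H(\omega|y,G)$ by $O(\eps M)$, and it changes $\Phi$ at given laws by $O(\eps)$. Let $\pi^{\oplus\eps}$ denote an observation with law $\pi$, supplemented by the spin itself with probability $\eps$.

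Fix a solution $(\pi_0,\hpi_0)$ of the unperturbed equations, and let $(\pi_\eps,\hpi_\eps)$ be the least solution of the perturbed equations above it. This pair increases with $\eps$. The first step of the iteration and Lemma~\ref{lem:mono} give
\begin{equation}
\pi_\eps\succeq\pi_0^{\oplus\eps},\qquad \hpi_\eps\succeq\hpi_0^{\oplus\eps},\qquad
\Phi^\eps(\pi_\eps,\hpi_\eps)\ge\Phi(\pi_0,\hpi_0)-O(\eps).
\label{eq:eps}
\end{equation}

This solution defines a \emph{stationary process} of messages $m_e$ on the directed edges of the tree. The messages entering a finite subtree are conditionally independent observations of its boundary spins, with laws $\pi_\eps$ or $\hpi_\eps$, and the messages inside follow from them by Bayes' rule. The saddle point equations make these prescriptions consistent.

We have $m_e=P(\omega_e=\cdot\,|\mathcal G_e)$, where $\mathcal G_e$ is generated by the observations in the half-tree behind $e$ and by the messages there that travel towards $e$. Let $\partial_k$ be the set of edges that enter the first $k$ layers of nodes behind $e$.

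\begin{lemma}
\label{lem:endo}
For almost every $\eps$, each $m_e$ is a function of $\omega_e$ and of the spins and observations behind $e$.
\end{lemma}

\begin{proof}
Put $m_e^j=P(\omega_e=\cdot\,|\mathcal G_e,\omega_j)$ and, with the Euclidean norm,
\[
A_k=\sum_{j\in\partial_k}\E|m_e^j-m_e|^2,\qquad q(\eps)=\E|m_e|^2 .
\]
The function $q$ is non-decreasing, so it has a finite derivative almost everywhere.

Let $\eps'>\eps$ and $\theta=(\eps'-\eps)/(1-\eps)$. The $\eps'$-solution dominates the result of $n$ steps of the $\eps'$-recursion started from the $\eps$-solution. Hence it dominates $\mathcal G_e$ supplemented by each spin of $\partial_1\cup\dots\cup\partial_{n-1}$ independently with probability $\theta$. Since $\E|m_e^j|^2-\E|m_e|^2=\E|m_e^j-m_e|^2$, we obtain, for fixed $n$,
\[
q(\eps')\ge q(\eps)+\theta\sum_{k<n}A_k-O(\theta^2).
\]
Therefore $\sum_kA_k\le(1-\eps)q'(\eps)<\infty$, and $A_k\to0$.

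Let $\mathcal F_k$ be generated by the spins and observations of the first $k$ layers. Given $\mathcal F_k$, the messages $m_j$ with $j\in\partial_k$ are independent and determine $m_e$, while $m_e^j$ does not depend on $m_j$. The Efron--Stein inequality gives $\E|m_e-\E[m_e|\mathcal F_k]|^2\le A_k\to0$.
\end{proof}

\begin{lemma}
\label{lem:finite}
For every cavity law $\pi$ and every $\eps\in(0,1)$, there is a finitely supported cavity law $\bar\pi$ with $\pi\preceq\bar\pi\preceq\pi^{\oplus\eps}$.
\end{lemma}

\begin{proof}
Take $\lambda\in(1-\eps,1)$ and round each positive coordinate of $m$ down to a power of $\lambda$. This gives a vector $\ell=\ell(m)$ with $\lambda m\le\ell\le m$. It takes countably many values, whose probabilities we denote by $\pi(\ell)$. For a finite set $\Lambda$ of values, consider the channel that on input $\omega$ outputs $\ell\in\Lambda$ with probability $\pi(\ell)\ell(\omega)/p(\omega)$, and otherwise outputs $\omega$ itself. Let $\bar\pi$ be its cavity law.

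To simulate $\pi$ from this channel, on output $\ell$ draw $m$ from $\pi$ conditioned on $\ell(m)=\ell$. The resulting sub-probability is at most the required $m(\omega)\pi(dm)/p(\omega)$. The remainder is supplied on the outputs that disclose $\omega$.

For the other simulation, choose one value of positive probability for each support of $m$ that has positive probability, and include these representatives in $\Lambda$. When $\pi^{\oplus\eps}$ does not reveal the spin, output $\ell(m)$ if it lies in $\Lambda$, and the representative with the same support otherwise. This produces $\ell$ with probability at most
\[
\frac{1-\eps}{p(\omega)}\Big[\frac{\pi(\ell)\ell(\omega)}{\lambda}
+\pi(\Lambda^c)\,\mb 1\{\ell\text{ is a representative},\ \ell(\omega)>0\}\Big].
\]
For large enough $\Lambda$ this does not exceed the required probability, because $\lambda>1-\eps$. The revealed spins again supply the remainder.
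\end{proof}

\subsection{Lower Bound on the Entropy}

The following statement implies $\liminf H(\omega|y,G)/M\ge\Phi^*$. Its additional term will be needed for the relays.

\begin{lemma}
\label{lem:lower}
For almost every $\eps$ and every $\eta>0$, there are a finite quantisation $y'$ of $y^\eps$ and finite-valued labels $\xi$ on the directed edges, each determined by the seeds within a bounded distance, such that
\begin{equation}
\liminf_{M\to\infty}\frac{H(\omega|y,G)-H(\xi|y',G)}{M}\ge\Phi(\pi_0,\hpi_0)-O(\eps)-\eta .
\label{eq:lower}
\end{equation}
They can be chosen so that, on the tree, the posterior of $\omega_\alpha$ in the stationary process is within $\eta$ in mean square of a function of $y'_\alpha$ and the labels entering $\alpha$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:finite} and~\eqref{eq:eps}, there is a finitely supported law between $\pi_0$ and $\pi_\eps$, and another between $\hpi_0$ and $\hpi_\eps$. Use the number $U$ at the tail of $e$ to degrade $m_e$ to a finite-valued symbol $\kappa_e$ with the corresponding law.

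Consider the posterior of $\omega_e$ given the observations of the first $k$ layers and the symbols on $\partial_k$. It is a conditional expectation of $m_e$. Its law dominates the $k$th iterate from $(\pi_0,\hpi_0)$, which converges to the law of $m_e$. Comparing second moments shows that it converges to $m_e$ in mean square. Consequently $m_e$, and with it $\kappa_e$, is determined by the observations and by the symbols \emph{strictly behind} $e$.

Let $\xi_e$ list $\kappa_e$, the symbols on $\partial_1,\dots,\partial_k$, and the quantised observations of the first $k$ layers, together with the port numbers. Let $h$ and $\hat h$ be the entropies of a label leaving a variable or a check, conditional on $y'$ at that node and on the labels entering its other ports. Only $\kappa_e$ contributes to these entropies.

Let $k$ grow, and refine the quantisation along a generating sequence of partitions. Martingale convergence gives $h,\hat h\to0$, $P(\omega_e=\cdot\,|\xi_e)\to m_e$, and the last assertion of the lemma. The functional $\Phi'$, evaluated for $y'$ and for the cavity laws of the labels, tends to $\Phi^\eps(\pi_\eps,\hpi_\eps)$.

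By Lemma~\ref{lem:endo} the labels are measurable functions of the seeds. With arbitrarily small error probability they can thus be replaced by functions of the seeds within a bounded distance. As the alphabets are finite, this changes the tree entropies below arbitrarily little. Evaluate these functions on $G$, using a default value near short cycles.

Let $W_\alpha$ consist of $y'_\alpha$ and both labels at each port of $\alpha$. Given $W=(W_\alpha)$, the graph must match ports carrying equal pairs of labels. If $N_x$ edges carry the pair $x$, then $H(G|W)\le\E\sum_x\ln N_x!$, whereas $H(G)=\ln(CM)!$. The frequencies $N_x/CM$ converge to their tree values. From $H(W|G)=H(W)+H(G|W)-H(G)$ and Stirling's formula,
\begin{equation}
H(y',\xi|G)\le M\Big[H(W_\rv)+\frac CKH(W_\rc)-C\,H(\xi_e,\xi_{\bar e})\Big]+o(M),
\label{eq:count}
\end{equation}
where $\bar e$ is the reverse of $e$. On the other hand,~\eqref{eq:product} gives
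\begin{equation}
H(\omega,y'|G)=M\Big[H(\omega_\rv,y'_\rv)+\frac CKH(\omega_\rc,y'_\rc)-C\,H(\omega_\re)\Big]+o(M).
\label{eq:joint}
\end{equation}

Deleting the outgoing labels from $W_\rv$ and $W_\rc$ lowers the bracket in~\eqref{eq:count} by at most $C(h+\hat h)$. Labels coming from disjoint half-trees are independent given their boundary spins. When~\eqref{eq:count} is subtracted from~\eqref{eq:joint}, the terms $H(\xi_e|\omega_e)$ therefore cancel between nodes and edges. What remains is the expression~\eqref{eq:Phi1}:
\[
H(\omega|y',G)-H(\xi|y',G)\ge M[\Phi'-C(h+\hat h)]-o(M).
\]
Finally, the observations are conditionally independent given the spins, so
\[
H(\omega|y',G)\le H(\omega|y,G)+\sum_\alpha I(\omega_\alpha;y^\eps_\alpha|y'_\alpha,G).
\]
For a fine quantisation the last sum is an arbitrarily small multiple of $M$. Together with~\eqref{eq:eps}, this proves~\eqref{eq:lower}.
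\end{proof}

\subsection{Upper Bound on the Entropy}

Cut each edge of $G$ independently with probability $\delta$. Draw $J'$ uniformly from $\{0,\dots,J-1\}$, and reveal both spins of $J'$ randomly chosen cut edges, or of all of them if there are fewer. Let $S_M$ be the mean conditional entropy of this ensemble. By Lemma~\ref{lem:lip}, $S_M=H(\omega|y,G)+O(\delta M+J)$.

Since $S_M$ is the sum of its increments, it suffices to prove
\begin{equation}
\limsup\,(S_{M+K}-S_M)\le K\Phi^*
\label{eq:incr}
\end{equation}
along every sequence with $\delta\to0$, $J\to\infty$, and $M$ growing sufficiently fast in terms of $\delta$ and $J$. Below, $o(1)$ refers to such a sequence.

Call a port \emph{free} if it is cut and its spin is not revealed. In this subsection $\pi$ and $\hpi$ denote the empirical laws of the posterior marginals at free variable ports and free check ports. The pairing of the cut ports does not affect~\eqref{eq:product} and is uniformly random.

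\emph{Factorisation.} Order the cut ports on each side at random, with the revealed ones first, and let $X_j$ be the pair formed by the $j$th spins of the two sides. By exchangeability, $H_j=H(X_{j+1}|X_1,\dots,X_j,y)$ is non-increasing, and it is at most $2\ln|\Omega|$.

The relative entropy between the posterior of $X_{j+1},\dots,X_{j+n}$ and the product of its marginals has mean $\sum_{i<n}(H_j-H_{j+i})$. The average of this over $j<J$ is $O(n^2/J)$. Take the variable-side and check-side spins from different pairs and apply Pinsker's inequality. It follows that the posterior of any bounded number of random free spins is a product measure, up to $o(1)$ in mean total variation. Its factors are, up to $o(1)$, independent draws from $\pi$ and $\hpi$.

\emph{Closing free ports.} Choose a bounded number of free ports at random, and either join them in pairs or attach them to new nodes. By~\eqref{eq:product}, this multiplies the law by a bounded density $g$. Each new edge contributes a factor $\mb 1\{\omega=\omega'\}/p(\omega)$. Each new node contributes $\psi_\alpha(\omega_\alpha)/\prod_lp(\omega_l)$, with $\psi_\alpha$ drawn independently from its marginal law. With $\langle\cdot\rangle$ the posterior average before closing, the entropy changes by
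\begin{equation}
\E[(g-1)F]+\E\big[\langle g\rangle\ln\langle g\rangle-\langle g\ln g\rangle\big].
\label{eq:change}
\end{equation}

We claim that the first term is $o(1)$. With probability $1-o(1)$, there are at least $\delta M/2$ free ports on each side and at most $\sqrt M$ nodes have a cycle within distance $R+1$. The remaining graphs contribute $o(1)$ by Lemma~\ref{lem:lip}. Fix a graph of the first kind, and let $x$ be the deviation from $p$ of the frequencies of the free spins. The spins have bounded range of dependence, and all but $O(\sqrt M)$ of them have law $p$. Hence $\E|x|^4=O(M^{-2})$, with a constant depending on $\delta$. In particular, the means of $\pi$ and $\hpi$ tend to $p$.

Let $\bar g$ be the average of $g$ over the chosen ports and the new $\psi$'s. Up to $O(1/M)$ it is a polynomial in $x$. Averaging any factor of $g$ over its $\psi$ and over all but one of its spins, with law $p$, gives $1$. The linear term of the polynomial therefore vanishes, and $\bar g=1+O(|x|^2+1/M)$. Also $\E\bar g=1$, because the closed system is normalised. Lemma~\ref{lem:lip} now gives $\E[(g-1)F]=\mathrm{Cov}(\bar g,F)=O(M^{-1/2})$, which proves the claim.

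The second term of~\eqref{eq:change} is a continuous function of the posterior of the chosen spins. By factorisation, $\langle g\rangle$ is asymptotically a product of factors $Z_\rv$, $Z_\rc$ or $Z_\re$, which are independent given $(\pi,\hpi)$ and have means tending to $1$. Up to $o(1)$, a new node $\alpha$ thus contributes
\[
\E[Z_\alpha\ln Z_\alpha]+H(\omega_\alpha|y_\alpha)-\deg(\alpha)H(\omega_\re),
\]
and a new edge contributes $\E[Z_\re\ln Z_\re]-H(\omega_\re)$.

\emph{The increment.} From the graph with $M+K$ variables, delete $K$ variables and $C$ checks and match the exposed ports at random. The result is a uniform graph with $M$ variables. Couple the cuts on the common edges. The revealed edges can be coupled to agree except with probability $O(J/\delta M)$, and that event contributes $o(1)$. Otherwise the two entropies differ by $O(1)$.

With probability $1-o(1)$, no two deleted nodes are adjacent and none of the affected edges is cut. Both systems then arise from a common one, in which $KC$ additional random edges have been cut. One is obtained by attaching $K$ variables and $C$ checks, and the other by adding $KC$ edges.

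Forcing $KC$ edges to be cut biases the ensemble by a normalised falling factorial of the number of cut edges, and this density tends to $1$ in mean. We may therefore take the common system from the original ensemble, with the exposed ports chosen uniformly among its free ports. Adding the contributions above and comparing with~\eqref{eq:Phi2},
\begin{equation}
S_{M+K}-S_M=K\,\E\,\Phi(\pi,\hpi)+o(1).
\label{eq:ASS}
\end{equation}

\emph{The saddle point equations.} Choose a free variable port uniformly. With probability $1-O(\delta)$, the other $C-1$ edges of its node are intact. Cutting them isolates the node, and biases the ensemble by the normalised number of isolated variables, which again tends to $1$. Up to $o(1)$ in total variation, the system with its marked port is therefore obtained as follows: take a random isolated variable in the original ensemble, and join $C-1$ of its ports to random free check ports.

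By factorisation, this operation weights the observations by $Z'$ and gives the marked port the marginal $m$ of~\eqref{eq:T}, up to $o(1)$. It changes the marginal of a further random free spin by $o(1)$ on average, since $g$ is bounded and that spin is asymptotically independent of the joined ones under the posterior. So it changes $(\pi,\hpi)$ by $o(1)$. For all continuous $f$ and $\varphi$ we conclude that
\[
\E\Big[f(\pi,\hpi)\Big(\int\varphi\,d\pi-\int\varphi\,d(T_\rv\hpi)\Big)\Big]=o(1),
\]
and the same argument applies to checks. Every subsequential limit of the law of $(\pi,\hpi)$ is thus supported on solutions of~\eqref{eq:saddle}. With~\eqref{eq:ASS} this proves~\eqref{eq:incr} and completes the proof of Proposition~\ref{prop:RS}.

\subsection{The Relay Decoder}

A single Gaussian channel is a one-round protocol. Each variable sends its bit and emits its channel output, and each check emits its parity. In the gauge $\mb t=\mb 1$, with $x=m(1)-m(-1)$ and a channel field $h\sim\mathcal N(\gamma,\gamma)$, equations~\eqref{eq:saddle} take the familiar distributional form
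\begin{equation}
\hx\overset{d}{=}\prod_{j=1}^{K-1}x_j,\qquad
x\overset{d}{=}\tanh\Big(h+\sum_{l=1}^{C-1}\artanh\hx_l\Big).
\end{equation}
Proposition~\ref{prop:RS} gives $s_0(\gamma)=\max\Phi_\gamma$ over the cavity laws that solve them, where
\begin{equation}
\Phi_\gamma=\E\ln\sum_{\tau=\pm1}e^{h(\tau-1)}\prod_{l=1}^C(1+\tau\hx_l)
+\frac CK\,\E\ln\frac{1+\prod_{j=1}^Kx_j}{2}-C\,\E\ln(1+x\hx).
\end{equation}
By~\eqref{eq:IMMSE}, $s_0$ is convex. It is therefore differentiable outside a countable set, which consists of its first-order transitions.

Let $(\pi^*,\hpi^*)$ be any maximiser. Give every message entering a variable $\mu$ an independent initial value $t^\mu\hx$, with $\hx$ drawn from $\hpi^*$ in the above gauge. Run $k$ iterations of BP with the actual channel outputs, and call the resulting magnetisation $u_k^\mu$. It depends only on a neighbourhood of $\mu$ of bounded radius.

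\begin{theorem}
\label{thm:local}
If $s_0$ is differentiable at $\gamma>0$, the exact posterior magnetisations satisfy
\begin{equation}
\lim_{k\to\infty}\limsup_{M\to\infty}\frac1M\sum_\mu\E\big(\langle\tau^\mu\rangle-u_k^\mu\big)^2=0 .
\label{eq:local}
\end{equation}
In the same limit, the expected fraction of sites where their signs differ vanishes. The overlap of the optimal decoder converges to
\begin{equation}
d(\gamma)=\E\,\sgn\Big(h+\sum_{l=1}^C\artanh\hx_l\Big),\qquad \hx_l\sim\hpi^* .
\label{eq:d}
\end{equation}
\end{theorem}

\begin{proof}
The idea is that the local labels of Lemma~\ref{lem:lower} carry almost no information beyond the received data, and yet estimate the bits as well as those data do.

Put $e^*=-2s_0'(\gamma)$. By convexity and~\eqref{eq:IMMSE}, the mean square error of $\langle\tau^\mu\rangle$, averaged over $\mu$, tends to $e^*$. At any other ratio $\gamma'$, the pair $(\pi^*,\hpi^*)$ satisfies one of the two hypotheses of Lemma~\ref{lem:mono}. Hence $\Phi_{\gamma'}(\pi^*,\hpi^*)\le s_0(\gamma')$, with equality at $\gamma$, and the two derivatives at $\gamma$ agree. Applying~\eqref{eq:IMMSE} to the first term of~\eqref{eq:Phi1} shows that $u_k$ has mean square error $e^*$ on the tree, for every $k$.

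Apply Lemma~\ref{lem:lower} with $(\pi_0,\hpi_0)=(\pi^*,\hpi^*)$ and $\eta=\eps$. Proposition~\ref{prop:RS} then forces $H(\xi|y',G)\le O(\eps)M+o(M)$. With $\Xi=(y^\eps,\xi)$ it follows that
\[
H(\mb t|\Xi,G)\ge H(\mb t|y,G)-O(\eps)M-o(M).
\]
Let $e_\Xi$ be the mean square error per bit of $\E[t^\mu|\Xi,G]$. Add an independent Gaussian observation of strength $\lambda$. The resulting entropy is convex in $\lambda$, has slope $-Me_\Xi/2$ at zero, and is at most $Ms_0(\gamma+\lambda)+o(M)$. Therefore
\[
\liminf_M e_\Xi\ge\frac2\lambda\big[s_0(\gamma)-s_0(\gamma+\lambda)-O(\eps)\big].
\]
Taking $\lambda=\sqrt\eps$ gives $\liminf e_\Xi\ge e^*-o_\eps(1)$, where $o_\eps(1)$ vanishes with $\eps$.

Let $u^\eps$ be the magnetisation in the stationary process. Its mean square error $e^\eps$ is at most $e^*$. By Lemma~\ref{lem:lower}, $u^\eps$ is within $o_\eps(1)$ of a function $v$ of the local quantised observation and the incoming labels. On $G$, the estimates $v^\mu$ and $\langle\tau^\mu\rangle$ are both determined by $(\Xi,G)$, and both have limiting error at most $e^*+o_\eps(1)$. By orthogonality, both are within $o_\eps(1)$ of $\E[t^\mu|\Xi,G]$ in mean square, and hence of each other. Since $v^\mu$ cannot have smaller error than $e_\Xi$, we also get $e^*-e^\eps=o_\eps(1)$.

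It remains to compare $u^\eps$ with $u_k$ on the tree. Let $\mathcal F_k$ now be generated by the bits and the $\eps$-observations in the neighbourhood used by $u_k$. Degrade the stationary messages entering this neighbourhood from $\hpi_\eps$ to $\hpi^*$, and run BP without the revealed spins. The result $\tilde u_k$ is a conditional expectation of $u^\eps$, so
\[
\E(\tilde u_k-u^\eps)^2=e^*-e^\eps=o_\eps(1).
\]
Given $\mathcal F_k$, the variables $\tilde u_k$ and $u_k$ have the same law. By Lemma~\ref{lem:endo}, $\E[u^\eps|\mathcal F_k]\to u^\eps$ in mean square. Thus $\limsup_k\E(u_k-u^\eps)^2=o_\eps(1)$. Since $u_k$ and $v$ are local, their joint law on $G$ converges to that on the tree. Letting $\eps\to0$ along admissible values proves~\eqref{eq:local}.

For the signs, write $\langle\tau^\mu\rangle=\tanh(h^\mu+h^\mu_{\rm ext})$. Given $\mb t$ and $G$, the Gaussian field $h^\mu$ is independent of the extrinsic field $h^\mu_{\rm ext}$. Hence $P(|\langle\tau^\mu\rangle|\le\theta)=O(\theta)$, uniformly in $M$. The signs therefore differ with probability at most $O(\theta)+\theta^{-2}\E(\langle\tau^\mu\rangle-u_k^\mu)^2$, which proves the second claim. Finally, on the tree $t^\mu\sgn u_k^\mu$ has mean~\eqref{eq:d} for every $k$.
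\end{proof}

\subsection{The Relay Channel}

We can now write the whole array as a protocol, with parameters $k$ and $\Delta$. The seed of variable $\mu$ contains $t^\mu$, the noises $\nu^\mu,\nu_0^\mu,\dots,\nu_L^\mu$, and independent initial messages for each relay, drawn from a maximiser at $\gamma_i$. In the first round the variables send their bits, and each check takes their parity as its observation.

The nodes then run the $k$ iterations of Theorem~\ref{thm:local} for all relays in parallel, rounding the messages to a grid of mesh $\Delta$ in $(-1,1)$. Variable $\mu$ takes the signs $\tilde t_i^\mu$ of its $L$ magnetisations and emits
\begin{equation}
\tilde r^\mu=at^\mu+\sum_{i=1}^Lb_i\tilde t_i^\mu+\nu^\mu+\nu_0^\mu .
\end{equation}
An edge spin thus consists of a code bit and the cavity fields of all the relays. The order parameter describes the final receiver's joint belief about these quantities.

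Let $\Phi^*_{k,\Delta}$ be the maximum of~\eqref{eq:Phi2} over the solutions of~\eqref{eq:saddle} for this protocol. Let $\Phi^{\rm F}_{k,\Delta}$ be the same maximum when each variable emits $t^\mu$ as well.

\begin{theorem}
\label{thm:main}
Suppose that $s_0$ is differentiable at $\gamma_1,\dots,\gamma_L$. For the array~\eqref{eq:channel} with the D\&F rule~\eqref{eq:DF}, the entropy $s$ exists and
\begin{equation}
s=\lim_{k\to\infty}\lim_{\Delta\to0}\big(\Phi^*_{k,\Delta}-\Phi^{\rm F}_{k,\Delta}\big).
\label{eq:main}
\end{equation}
More precisely, suppose that for each relay the limiting expected fraction of sites with $\tilde t_i^\mu\ne t_i^\mu$ is at most $\chi\le1/2$, and let $H_2$ be the binary entropy. Then
\begin{equation}
\big|s-\Phi^*_{k,\Delta}+\Phi^{\rm F}_{k,\Delta}\big|\le L\,[H_2(\chi)+\chi\ln2].
\label{eq:error}
\end{equation}
\end{theorem}

\begin{proof}
The spins determine $\mb t$, so $H(\mb t|y,G)=H(\omega|y,G)-H(\omega|y,\mb t,G)$. Two applications of Proposition~\ref{prop:RS} give
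\[
H(\mb t|\tilde{\mb r},G)/M\to\Phi^*_{k,\Delta}-\Phi^{\rm F}_{k,\Delta},
\]
the parities being understood as given.

Let $\mathcal E$ be the array of differences $t_i^\mu-\tilde t_i^\mu\in\{0,\pm2\}$. Given $\mathcal E$, the vectors $\mb r$ and $\tilde{\mb r}$ determine each other. Hence
\[
\big|H(\mb t|\mb r,G)-H(\mb t|\tilde{\mb r},G)\big|\le H(\mathcal E)\le ML[H_2(\chi)+\chi\ln2]+o(M).
\]

For fixed $k$, the rounded magnetisations converge almost surely on the tree to the unrounded ones as $\Delta\to0$. Indeed, the BP update is continuous unless two incoming fields are infinite and opposite, which has probability zero. The signs converge too, since $u_k^\mu\neq0$ almost surely. The preceding comparison, applied to two values of $\Delta$, shows that the inner limit in~\eqref{eq:main} exists.

Theorem~\ref{thm:local} concerns the marginal law of each relay, so it applies whatever the correlation between the relays. It shows that $\chi$ can be taken to zero in the double limit. This proves the existence of $s$ and both formulas.
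\end{proof}

The thermodynamical transition is the point at which the limiting values of $\Phi^*$ and $\Phi^{\rm F}$ separate. The ferromagnetic term $\Phi^{\rm F}$ is itself the solution of a disordered system: a receiver that knows the codeword still has to infer the internal state of the relays.

Demodulate-and-forward is the special case of a one-round protocol, for which $\Phi^{\rm F}=0$. Proposition~\ref{prop:RS} then proves the RS solution of~\cite{AS}, with the potential
\begin{equation}
\Psi(\tau,r)=\E_{\nu_0,\dots,\nu_L}\exp\Big\{-\frac1{2\sigma^2}\Big[r-a\tau-\nu_0-\sum_ib_i\sgn(c_i\tau+\nu_i+\nu_0)\Big]^2\Big\}.
\end{equation}
For $\sigma_0=0$ this is, up to normalisation, the potential used there. For $\sigma_0>0$ it corrects that potential, in which the common noise is averaged separately in each branch.

\subsection{Large Relay Array}

Take $C\ge3$, $\sigma_0=0$ and $b_i=b/L$, with $a\ge0$ and $b>0$. Let all relays have the same ratio $\gamma$, at which $s_0$ is differentiable. Write $\gamma_c=\inf\{\gamma':s_0(\gamma')=0\}$ for the threshold of the code on a single channel, and $\sigma_c(L)=\sup\{\sigma:s=0\}$ for the threshold of the array.

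\begin{theorem}
\label{thm:large}
With $d=d(\gamma)$ given by~\eqref{eq:d}, the D\&F array satisfies
\begin{equation}
\Big|s-s_0\Big(\frac{(a+bd)^2}{\sigma^2}\Big)\Big|\le\frac{2b}{\sigma}\sqrt{\frac{1-d^2}{L}},
\qquad
\lim_{L\to\infty}\sigma_c(L)=\frac{a+b\,d}{\sqrt{\gamma_c}} .
\label{eq:large}
\end{equation}
The same formulas hold for demodulate-and-forward with $d$ replaced by $d_0=\erf\sqrt{\gamma/2}$, and $d>d_0$. For all sufficiently large $L$, decoding at the relays therefore gives a strictly higher threshold, even when every relay fails to decode.
\end{theorem}

\begin{proof}
Put $g=a+bd$ and write $\mb r=g\mb t+\mb w+\gb\nu$, where $\mb w=(b/L)\sum_i(\mb t_i-d\mb t)$. By Theorem~\ref{thm:local}, the products $t^\mu t_i^\mu$ are approximated by local variables which, on the tree, are independent for different $i$ and have mean $d$. Hence
\begin{equation}
|\mb w|^2/M\to b^2(1-d^2)/L\quad\text{in probability and in mean}.
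\label{eq:w}
\end{equation}

We interpolate along $\mb r_\theta=g\mb t+\theta\mb w+\gb\nu$, in the spirit of~\cite{PW}. Given $G$, the gradient of the log-density of $\mb r_\theta$ is $-\E[\gb\nu|\mb r_\theta]/\sigma^2$. The derivative of its differential entropy is therefore $\E[\mb w\cdot\E(\gb\nu|\mb r_\theta)]/\sigma^2$, which is at most $\sqrt{M\,\E|\mb w|^2}/\sigma$ in absolute value. The same bound holds conditionally on $\mb t$. The mutual information is the difference of these two entropies, so integration over $\theta\in[0,1]$ gives the first formula.

For the threshold, recall that for $C\ge3$ there is a $\rho>0$ such that the minimum distance is at least $\rho M$ with probability tending to one~\cite{Gallager,RU}. This implies $\gamma_c<\infty$. Also $\gamma_c>0$, because $s_0$ is continuous and $s_0(0)\ge(1-C/K)\ln2$. If $\sigma>g/\sqrt{\gamma_c}$, the first formula gives $s>0$ for large $L$. As $s$ is non-decreasing in $\sigma$, we get $\limsup\sigma_c(L)\le g/\sqrt{\gamma_c}$.

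Now let $\sigma<\sigma'<g/\sqrt{\gamma_c}$ and $\lambda=\sigma/\sigma'$. On the single channel with gain $g$ and noise level $\sigma'$, the mean square error vanishes by convexity and~\eqref{eq:IMMSE}. Bitwise decoding then makes $o(M)$ errors, which the minimum distance allows us to correct. So the nearest-codeword decoder, which minimises the block error probability, succeeds with probability tending to one.

In other words, $\gb\nu/\lambda$ lies with probability tending to one in the open Voronoi cell $V$ of $g\mb t$, translated to the origin. This cell is convex and contains the open ball of radius $g\sqrt{\rho M}$. Consequently
\[
\gb\nu+\mb w=\lambda\,\frac{\gb\nu}{\lambda}+(1-\lambda)\frac{\mb w}{1-\lambda}\in V
\]
as soon as $|\mb w|<(1-\lambda)g\sqrt{\rho M}$. By~\eqref{eq:w}, this holds with probability tending to one for all large $L$. The final receiver then recovers the entire codeword, and $s=0$ by Fano's inequality. This proves the second formula.

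For demodulate-and-forward, the products $t^\mu t_i^\mu$ are independent with mean $d_0$, and the same proof applies. To compare the two overlaps, let $u$ be the ungauged tree magnetisation with incoming law $\hpi^*$. Then $d=\E|u|$ and $d_0=\E\big|\E[u|h]\big|$, where $h$ is the ungauged channel field. Equality would require the sign of $u$ to be determined by $h$. But $\hpi^*$ dominates the first iterates from the uninformative laws, so the extrinsic field is not identically zero, and it takes both signs. Since $h$ has positive density near zero, $d>d_0$.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

We have solved the decode-and-forward relay array posed in~\cite{AS}. The obstacle was that a relay's decision depends on the whole code. Theorem~\ref{thm:local} removes it by showing that the decision is asymptotically a local function of the codeword and the noise. The relays' cavity fields can then be treated as additional spins, and the RS solution of the enlarged system is exact.

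For a large array with independent noises, the code enters the threshold only through $\gamma_c$ and the overlap $d(\gamma)$ of a single decoder. The gain in tolerable noise amplitude over demodulate-and-forward is $b(d-d_0)/\sqrt{\gamma_c}$, which is positive at every admissible relay noise level.

Some questions remain. Our results exclude the at most countably many signal-to-noise ratios at which a relay sits exactly at a first-order transition. For finite $L$, formula~\eqref{eq:main} is a limit of variational problems with the error bound~\eqref{eq:error}, and we have not evaluated it numerically. We have also not treated the dynamical transition at the final receiver, or its overlap in the paramagnetic phase.

\end{document}
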